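\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\prf}{\noindent\textbf{Proof}\ \ }

\begin{document}

\title{A Short Proof of the Loop Vertex Bounds\\ for Higher Order Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note gives a short proof of Rivasseau's theorem on the analyticity and the derivatives of the loop vertex action of the zero-dimensional $(\bar\phi\phi)^p$ theory. By Euler's beta integral, the action is the logarithm of an average of resolvents, so that its imaginary part is bounded by $\pi$. A single Fourier coefficient estimate then controls the derivatives of all orders. The same estimate in two variables yields the convergence of the loop vertex expansion. All constants are explicit.
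\end{abstract}

\noindent MSC: 81T08\\
\noindent Key words: Loop vertex expansion, Fuss-Catalan numbers, beta integral.

\section{Introduction}

The loop vertex expansion (LVE) \cite{R07} uses the forest formula \cite{BK,AR} to write the free energy of a Bosonic model as a convergent sum over trees. Rivasseau \cite{R17} carried it from quartic interactions to the $(\bar\phi\phi)^p$ model, by trading the polynomial interaction for an action $S_p$ built from the Fuss-Catalan function $T_p$. His main theorem \cite[Theorem 3.1]{R17} says that $S_p$ is analytic in a cut plane and that, away from the cut, its derivatives behave like those of $-\log(1-z)$. From this he deduces that the LVE converges in a ``pacman domain'' \cite[Theorem 5.1]{R17}.

The proof in \cite{R17} rests on the algebraic equation of $T_p$. It locates the singularities of the solution, finds its behavior at infinity, derives decay estimates for two auxiliary functions, and counts by induction the monomials produced by repeated differentiation. A second count handles the derivatives with respect to the fields. The later treatment of matrix models in \cite{KRS2} takes its decay estimates from this proof.

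In this note we prove both theorems in full from one inequality,
\[
|\im S_p|<\pi .
\]
This shortens the argument in several ways:
\begin{itemize}
\item the analytic continuation is an explicit integral, so neither theorem needs a study of the algebraic equation, of its branches or of their asymptotics,
\item no derivative of $S_p$ is computed, and both counts of monomials disappear,
\item the one-vertex tree needs no integration by parts,
\item the constant in the derivative bound and the radius of the pacman domain come out in closed form.
\end{itemize}

The two tools that we combine are known, and we prove each of them in a few lines. The first is that $\binom{pn}{n}$ is a moment sequence, a result of M{\l}otkowski \cite{M}. Its realization by a product of beta variables, Lemma \ref{beta} below, is a special case of a theorem of M{\l}otkowski and Penson \cite[Section 3]{MP}. The second, Lemma \ref{BC}, is a form of the classical Borel-Carath\'eodory inequality.

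The closest earlier work on these functions is that of Liu and Pego \cite{LP}. They study generating functions of moment sequences, including the binomial ones, as maps of the upper half plane into itself. They also recall an integral representation for the logarithm of such a function. Differentiating it would be another route to the derivative bounds, but our argument needs no representation theorem. Within constructive theory, Krajewski, Rivasseau and Sazonov \cite[Appendix B]{KRS1} continued $T_p$ to the cut plane by a moment formula, and the case distinction in Lemma \ref{field} below is modeled on their keyhole contours. A bound like that of Lemma \ref{field} was sketched for $p=3$ by Lionni and Rivasseau \cite{LR}, using the Fa\`a di Bruno formula. The contribution of this note is to observe that the bounded imaginary part alone yields all the scalar estimates.

\section{Loop Vertex Representation}

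Throughout, $p\ge2$ is an integer and
\[
m:=p-1,\qquad R_p:=\frac{(p-1)^{p-1}}{p^p}<1 .
\]
Let $d\mu$ be the complex Gaussian probability measure of covariance $1$, under which $\bar\phi\phi$ has law $e^{-t}dt$ on $[0,\infty)$. For $\lambda\ge0$ the partition function is
\begin{equation}
Z_p(\lambda)=\int d\mu(\phi,\bar\phi)\,e^{-\lambda(\bar\phi\phi)^p}.
\end{equation}
Near $z=0$ define
\begin{equation}\label{defs}
F_p(z)=\sum_{n\ge0}\binom{pn}{n}z^n,\qquad
T_p(z)=\sum_{n\ge0}\binom{pn}{n}\frac{z^n}{mn+1},\qquad
S_p=\log F_p,
\end{equation}
with $S_p(0)=0$. The loop vertex representation of \cite{R17} is the identity
\begin{equation}\label{lvr}
Z_p(\lambda)=\int d\mu(\phi,\bar\phi)\,e^{V(\phi,\bar\phi)},\qquad
V(x,y):=S_p\bigl(-\lambda(xy)^m\bigr).
\end{equation}
Our estimates use only the definitions of $S_p$ and $V$. The identity itself is checked at the end of Section \ref{seclve}.

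\section{Properties of $F_p$ and $S_p$}

We write $\C_p^{cut}:=\C\setminus[R_p,+\infty)$ and, for $0<\epsilon<\pi$,
\[
\C_\epsilon:=\{z\ne0:\ |\arg z|>\epsilon\},
\]
where arguments are taken in $(-\pi,\pi]$. The following statement is \cite[Theorem 3.1]{R17}, with an explicit constant and with the bound on $\im S_p$ added.

\begin{theorem}\label{main}
The functions $T_p$, $F_p$ and $S_p$ extend analytically to $\C_p^{cut}$, where $|\im S_p|<\pi$. For all $z\in\C_\epsilon$ and $q\ge1$,
\begin{align}
|S_p^{(q)}(z)|&\le(q-1)!\,\Bigl[\frac{K}{1+|z|}\Bigr]^q,
\qquad K=K_p(\epsilon):=\frac{2\pi}{R_p\sin(\epsilon/2)},\label{der}\\
|S_p(z)|&\le K\log(1+|z|).\label{growth}
\end{align}
\end{theorem}

\prf We first write $F_p$ as an average of resolvents.

\begin{lemma}\label{beta}
There is a random variable $X$ with values in $[0,1/R_p]$ such that $\E X^n=\binom{pn}{n}$ for all $n\ge0$.
\end{lemma}

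\prf For $0<a<b$, let $B$ have a density on $(0,1)$ proportional to $x^{a-1}(1-x)^{b-a-1}$. Euler's beta integral gives $\E B^{n+1}/\E B^n=(n+a)/(n+b)$. Take independent such variables $B_1,\dots,B_m$, where $B_j$ has parameters $a=j/p$ and $b=j/m$, and put $X=B_1\cdots B_m/R_p$. Then
\[
\frac{\E X^{n+1}}{\E X^n}
=\frac{p^p}{m^m}\prod_{j=1}^{m}\frac{n+j/p}{n+j/m}
=p\prod_{j=1}^{m}\frac{pn+j}{mn+j}
=\binom{pn+p}{n+1}\Big/\binom{pn}{n},
\]
and both sequences equal $1$ at $n=0$. \qed

\medskip
Comparing power series, we obtain for $|z|<R_p$
\begin{equation}\label{rep}
F_p(z)=\E\,\frac1{1-zX},\qquad T_p(z)=\int_0^1F_p(t^mz)\,dt .
\end{equation}
These formulas define analytic functions on all of $\C_p^{cut}$, which is star-shaped about $0$. For real $z<R_p$ we have $F_p(z)>0$, and for non-real $z$
\[
\im F_p(z)=(\im z)\;\E\,\frac{X}{|1-zX|^2}\ne0 .
\]
So $F_p$ takes no value in $(-\infty,0]$. Its principal logarithm therefore continues $S_p$ to $\C_p^{cut}$, and $|\im S_p|<\pi$.

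Next we pass from the imaginary part to the derivatives. Here one variable is enough; two will be used in Section \ref{seclve}.

\begin{lemma}\label{BC}
Let $f$ be analytic, with $|\im f|\le\pi$, in the open polydisc of center $c\in\C^k$ and radius $r$. Then for every multi-index $\alpha\ne0$,
\[
|\partial^\alpha f(c)|\le2\pi\,\alpha!\;r^{-|\alpha|}.
\]
\end{lemma}

\prf For $0<s<r$ put $g(\theta)=f(c_1+se^{i\theta_1},\dots,c_k+se^{i\theta_k})$, and let $\langle\cdot\rangle$ denote the average over $\theta\in[0,2\pi]^k$. Inserting the Taylor series of $f$ gives
\[
\langle g\,e^{-i\alpha\cdot\theta}\rangle=\frac{s^{|\alpha|}}{\alpha!}\,\partial^\alpha f(c),
\qquad
\langle\bar g\,e^{-i\alpha\cdot\theta}\rangle=0 .
\]
Subtract, use $|g-\bar g|\le2\pi$, and let $s\to r$. \qed

\medskip
For $z\in\C_\epsilon$ and $t\ge R_p$,
\[
|z-t|^2\ge t^2+|z|^2-2t|z|\cos\epsilon
=(t+|z|)^2\sin^2\tfrac\epsilon2+(t-|z|)^2\cos^2\tfrac\epsilon2 .
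\]
Since $t+|z|\ge R_p(1+|z|)$, the open disc of center $z$ and radius $r=R_p\sin(\epsilon/2)(1+|z|)$ misses the cut. Lemma \ref{BC} and $q\le(2\pi)^{q-1}$ give
\[
|S_p^{(q)}(z)|\le2\pi\,q!\,r^{-q}\le(q-1)!\,(2\pi/r)^q,
\]
which is \eqref{der}. Integrating the case $q=1$ along the segment from $0$ to $z$ gives \eqref{growth}. This proves Theorem \ref{main}. \qed

\medskip
Since $1/R_p=p(1+1/m)^m<ep$, our constant is at most $2\pi e\,p/\sin(\epsilon/2)$. Linear growth in $p$ cannot be avoided: as $S_p'(0)=p$, any constant for which \eqref{der} holds is at least $p$.

\section{Loop Vertex Expansion}\label{seclve}

The LVE of the free energy is the series
\begin{equation}\label{lve}
\sum_{n\ge1}\frac1{n!}\sum_{\cT}A_\cT,\qquad
A_\cT:=\int dw_\cT\int d\mu_{\cT,w}\;\partial_\cT\prod_{i=1}^nV(\phi_i,\bar\phi_i),
\end{equation}
with the following notation:
\begin{itemize}
\item $\cT$ runs over the trees on $\{1,\dots,n\}$ with an orientation chosen on each edge,
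\item $dw_\cT$ is Lebesgue measure on $[0,1]^{n-1}$, with one coordinate $w_\ell$ per edge $\ell$,
\item $\partial_\cT$ has one factor $\partial^2/\partial\bar\phi_i\partial\phi_j$ for each edge $i\to j$,
\item $d\mu_{\cT,w}$ is the complex Gaussian probability measure whose covariance $\langle\phi_i\bar\phi_j\rangle$ equals $1$ for $i=j$, and otherwise equals the smallest $w_\ell$ on the path from $i$ to $j$. This matrix is positive semidefinite \cite{BK,AR}.
\end{itemize}
The next statement is \cite[Theorem 5.1]{R17}, with an explicit radius.

\begin{theorem}\label{pacman}
Let $0<\epsilon<\pi$, and put
\[
\sigma:=\sin\frac{\epsilon}{2m},\qquad \eta:=R_p\Bigl(\frac{\sigma^2}{128\pi}\Bigr)^m .
\]
The series \eqref{lve} converges absolutely and uniformly in the domain
\[
P(\epsilon,\eta):=\{0<|\lambda|<\eta,\ |\arg\lambda|<\pi-\epsilon\},
\]
and its sum is analytic there.
\end{theorem}

At $\lambda=0$ every term vanishes, so the origin may be added to the domain of convergence.

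\medskip
\prf Fix $\lambda\in P(\epsilon,\eta)$, and set $L:=\frac12(R_p/|\lambda|)^{1/(2m)}$ and $\rho:=\sigma L$. We apply Lemma \ref{BC} directly to $V$, treating its two arguments as independent.

\begin{lemma}\label{field}
For all $\phi\in\C$ and all integers $a,b\ge0$ with $d:=a+b\ge1$,
\[
|\partial_\phi^a\partial_{\bar\phi}^bV(\phi,\bar\phi)|\le2\pi\,d!\,\rho^{-d}.
\]
\end{lemma}

\prf Let $|x-\phi|<\rho$ and $|y-\bar\phi|<\rho$. If $|\phi|\le L$, then $|x|,|y|<2L$, so $|\lambda(xy)^m|<R_p$. If $|\phi|>L$, then $x/\phi$ and $y/\bar\phi$ are at distance less than $\sigma$ from $1$, so their arguments are less than $\epsilon/(2m)$ in absolute value. As $\phi\bar\phi>0$, this gives $|\arg(\lambda(xy)^m)|<\pi$. In both cases $-\lambda(xy)^m\in\C_p^{cut}$. Thus $V$ is analytic on this polydisc, with $|\im V|<\pi$. Apply Lemma \ref{BC} and $a!\,b!\le d!$. \qed

\medskip
Let $n\ge2$. The degrees $d_i\ge1$ of $\cT$ add up to $2n-2$, and both measures in \eqref{lve} have mass $1$. Hence
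\[
|A_\cT|\le(2\pi)^n\rho^{-(2n-2)}\prod_{i=1}^n d_i!\,.
\]
By Cayley's formula there are $(n-2)!/\prod_i(d_i-1)!$ trees with given degrees, and each has $2^{n-1}$ orientations. There are at most $2^{2n-3}$ degree sequences, since each is a composition of $2n-2$. Finally $\prod_id_i\le\prod_i2^{d_i-1}=2^{n-2}$. So $\sum_\cT\prod_id_i!\le(n-2)!\,16^{n-1}$, and
\[
\frac1{n!}\sum_\cT|A_\cT|
\le\frac{2\pi}{n(n-1)}\Bigl(\frac{32\pi}{\rho^2}\Bigr)^{n-1}
=\frac{2\pi}{n(n-1)}\Bigl(\frac{|\lambda|}{\eta}\Bigr)^{(n-1)/m}.
\]
This is summable over $n$, uniformly in $P(\epsilon,\eta)$. For $n=1$, since $-\lambda\in\C_\epsilon$, the bound \eqref{growth} gives $|V(\phi,\bar\phi)|\le K|\lambda|\,|\phi|^{2m}$, hence $|A_\cT|\le K\,m!\,|\lambda|$. The integrands are analytic in $\lambda$ and are dominated by these same bounds, so each term is analytic, and so is the sum. \qed

\medskip
For completeness we check that the sum \eqref{lve} equals $\log Z_p(\lambda)$ for $0<\lambda<\eta$, and so continues it to $P(\epsilon,\eta)$. Neither theorem depends on this step.

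We obtain \eqref{lvr} by a change of variables, as in \cite{KRS1}. The classical identity $T_p=1+zT_p^p$ \cite[(5.59)]{GKP} holds near $0$, hence on $\C_p^{cut}$. Together with \eqref{rep} it shows that, for $s\ge0$,
\[
t(s):=s\,T_p(-\lambda s^m)=\int_0^sF_p(-\lambda u^m)\,du
\]
is the nonnegative solution of $t+\lambda t^p=s$. Therefore
\[
Z_p(\lambda)=\int_0^\infty e^{-t-\lambda t^p}dt=\int_0^\infty e^{-s}F_p(-\lambda s^m)\,ds=\int d\mu\;e^V .
\]

The forest formula \cite{BK,AR} states that, if $f$ is smooth on $\C^n$ and it and all its derivatives are polynomially bounded, then
\[
\int d\mu\;f(\phi,\dots,\phi)=\sum_\cF\int dw_\cF\int d\mu_{\cF,w}\;\partial_\cF f .
\]
Here $\cF$ runs over the oriented forests on $\{1,\dots,n\}$. The notation is that of \eqref{lve}, with covariance $0$ between different components. For $f=\prod_iV(\phi_i,\bar\phi_i)$ each term factorizes over the components, so that, as formal power series in an auxiliary variable $\tau$,
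\[
\int d\mu\;e^{\tau V}=\exp\Bigl(\sum_{n\ge1}\frac{\tau^n}{n!}\sum_\cT A_\cT\Bigr).
\]
The left side is entire in $\tau$ by \eqref{growth}. The series on the right converges absolutely for $|\tau|\le1$ by Theorem \ref{pacman}. The identity therefore holds at $\tau=1$. Since the $A_\cT$ are real for $\lambda>0$, this is the claim.

\section{Appendix: Explicit Formulas for $p$ small}

\subsection{The $(\bar\phi\phi)^2$ theory}

Here $X=4B_1$ has the arcsine density $1/(\pi\sqrt{x(4-x)})$ on $(0,4)$, and \eqref{rep} gives $F_2(z)=(1-4z)^{-1/2}$. Thus $|\im S_2|<\pi/2$ and
\[
S_2^{(q)}(z)=\tfrac12(q-1)!\,\bigl(\tfrac14-z\bigr)^{-q},
\]
in agreement with \eqref{der}.

\subsection{The $(\bar\phi\phi)^3$ theory}

Here $X=\frac{27}{4}B_1B_2$, where $B_1$ and $B_2$ have densities proportional to $x^{-2/3}(1-x)^{-5/6}$ and $x^{-1/3}(1-x)^{-2/3}$. The ratio of consecutive moments is
\[
\frac{27}{4}\cdot\frac{(n+\frac13)(n+\frac23)}{(n+\frac12)(n+1)},
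\]
which produces the sequence $1,3,15,84,\dots$ of the coefficients $\binom{3n}{n}$.

\end{document}
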